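\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{\textbf{Derivatives of the Tutte Polynomial\\ of a Morphism of Matroids}\\[4pt]
{\large\bf A Short Proof by Pairing Subsets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Las Vergnas has expressed each partial derivative
$\partial^{p+q}t/\partial x^p\partial y^q$ of the 3-variable Tutte polynomial
of an ordered matroid perspective in terms of the activities of subsets with
corank $p$ and nullity $q$. We derive his theorem directly from the rank
definition of the polynomial, by pairing subsets which differ in one element.
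The proof needs no partition into intervals, no deletion/contraction, and no
previously known activity expansion.
\end{abstract}

{\small
\noindent AMS Classification: Primary: 05B35

\smallskip
\noindent Keywords: matroid, matroid perspective, Tutte polynomial,
derivative, internal activity, external activity, corank, nullity\par}

\section*{Introduction}

There are two classical ways to write the Tutte polynomial of a matroid $M$
with ground set $E$. The first involves only the rank function $r_M$:
\begin{equation}\label{eq:rank}
t(M;x,y)=\sum_{A\subseteq E}(x-1)^{r(M)-r_M(A)}(y-1)^{|A|-r_M(A)}.
\end{equation}
The second, found by W.T.~Tutte for graphs in 1954 \cite{Tu54} and by
H.H.~Crapo for matroids in 1969 \cite{Cr69}, requires a linear ordering of
$E$, and counts bases by their internal and external activities:
\begin{equation}\label{eq:bases}
t(M;x,y)=\sum_{B\text{ basis of }M}x^{\iota_M(B)}y^{\epsilon_M(B)}.
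\end{equation}

In 2012, M.~Las Vergnas \cite{LV13} showed that if bases are replaced in
\eqref{eq:bases} by the subsets of corank $p$ and nullity $q$, the sum becomes
$\partial^{p+q}t/\partial x^p\partial y^q$ divided by $p!q!$. He established
this for the 3-variable Tutte polynomial of any matroid perspective. The aim
of this note is to give a short proof of his theorem, in the same generality.

\medskip
For a single matroid, the theorem is equivalent to a 4-variable identity
obtained in 1990 by G.~Gordon and L.~Traldi \cite{GT90} by
deletion/contraction; see also the survey by S.~Backman \cite{Ba22}.
For perspectives, the proof in \cite{LV13} has three ingredients.
The first is the analogue of \eqref{eq:bases} for perspectives, quoted from
\cite{LV80,LV99}. The second is a partition of $2^E$ into intervals, in the
manner of Crapo \cite{Cr69} and J.E.~Dawson \cite{Da81}, together with a
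description of the active elements of every set in every interval. This is
obtained by circuit elimination and orthogonality. The third is that the
exponent of the third variable is constant on each interval, a point left
implicit in \cite{LV13} and proved by E.~Gioan \cite{Gi22}. Gioan also gives
a more direct derivation of the expansion from these ingredients.

\medskip
We use none of the three. We multiply each term of the rank definition by one
factor per element, chosen so that the term becomes the required monomial.
We then erase these factors one at a time, starting with the smallest element.
The factor of $e$ can be erased because it does not alter the sum of the two
terms indexed by $A$ and $A\cup\{e\}$. We never have to know how adding $e$
affects the activity of smaller elements, since their factors are already
gone. This is the information which the partition into intervals had to supply.

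\medskip
After recalling the definitions, we state the matroid case in Section~1.
The theorem for perspectives is proved in Section~2. Section~3 collects some
known expansions which follow from it, among them \eqref{eq:bases} and its
analogue for perspectives. Only the first notions of matroid theory
\cite{Ox11} are assumed.

\section*{Activities of Subsets}

Throughout, $E=\{1,2,\ldots,n\}$ with its natural ordering. Let $M$ be a
matroid on $E$, and $A\subseteq E$. The {\it corank} and the {\it nullity} of
$A$ are
\[
cr_M(A)=r(M)-r_M(A),\qquad nl_M(A)=|A|-r_M(A).
\]
We call an element $e\in E$
\begin{itemize}
\item {\it active} for $A$ in $M$ if $e=\min C$ for some circuit
$C\subseteq A\cup\{e\}$,
\item {\it coactive} for $A$ in $M$ if $e=\min D$ for some cocircuit
$D\subseteq (E\setminus A)\cup\{e\}$.
\end{itemize}
Sorting these elements according to whether they belong to $A$ gives the four
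sets of \cite{LV13}:
\[
\begin{array}{l|cc}
 & e\in A & e\notin A\\ \hline
e\text{ active} & Q_M(A) & \Ext_M(A)\\
e\text{ coactive} & \Int_M(A) & P_M(A)
\end{array}
\]
The {\it internal} and {\it external activities} of $A$ are
$\iota_M(A)=|\Int_M(A)|$ and $\epsilon_M(A)=|\Ext_M(A)|$. For a basis, they
are the activities occurring in \eqref{eq:bases}.

\medskip
We need two known facts. The first is read off from the definitions, since all
elements of $C$ or $D$ other than $e$ are greater than $e$.

\medskip\noindent
(A1) {\it Whether $e$ is active, resp.\ coactive, for $A$ depends only on
$A\cap\{e+1,\ldots,n\}$.}

\medskip\noindent
(A2) {\it We have $|Q_M(A)|=nl_M(A)$ and $|P_M(A)|=cr_M(A)$.}

\medskip
To check (A2), build $A$ by inserting its elements in decreasing order.
Inserting $e$ raises the rank by one, unless $e$ forms a circuit with some of
the elements already inserted, that is, unless $e\in Q_M(A)$. Hence
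$r_M(A)=|A|-|Q_M(A)|$. The second equality is the first one for the dual
matroid, as $P_M(A)=Q_{M^*}(E\setminus A)$ and
$cr_M(A)=nl_{M^*}(E\setminus A)$.

\section{The Theorem for Matroids}

For readers interested only in matroids, we state this case separately.
Its proof is that of Theorem~\ref{thm:main} below, read with $M'=M$.

\begin{theorem}[\cite{GT90,LV13}]\label{thm:matroid}
For every matroid $M$ on $E$ and all integers $p,q\geq 0$,
\[
\frac{\partial^{p+q}t}{\partial x^p\partial y^q}(M;x,y)
=p!\,q!\sum_{\substack{A\subseteq E\\ cr_M(A)=p\\ nl_M(A)=q}}
x^{\iota_M(A)}y^{\epsilon_M(A)}.
\]
\end{theorem}

\noindent{\bf Example 1}

\smallskip
Take the cycle matroid of three parallel edges. Its circuits are $12$, $13$,
$23$, its only cocircuit is $123$, and $t=x+y+y^2$. Table~1 distributes the
eight subsets among the non zero derivatives.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|l|}
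\hline
(p,q) & A & x^{\iota(A)}y^{\epsilon(A)} & \text{sum}\\ \hline\hline
(0,0) & 1,\ 2,\ 3 & x,\ y,\ y^2 & t\\
(1,0) & \emptyset & 1 & \partial t/\partial x\\
(0,1) & 12,\ 13,\ 23 & 1,\ y,\ y & \partial t/\partial y\\
(0,2) & 123 & 1 & \frac12\,\partial^2t/\partial y^2\\ \hline
\end{array}
\]
\centerline{Table 1}

\section{The Theorem for Matroid Perspectives}

Two matroids $M$, $M'$ on $E$ form a {\it matroid perspective}
$M\rightarrow M'$ when
\begin{equation}\label{eq:perspective}
r_{M'}(A)-r_{M'}(B)\leq r_M(A)-r_M(B)
\qquad\text{for all }B\subseteq A\subseteq E.
\end{equation}
This is condition (MP4) in the list of equivalent definitions in \cite{LV13};
see also \cite[Section~7.3]{Ox11}. The {\it rank codrop} of a subset $A$ is
\[
rcd_{M,M'}(A)=r(M)-r(M')-\bigl(r_M(A)-r_{M'}(A)\bigr),
\]
and the Tutte polynomial of the perspective \cite{LV80,LV99} is
\[
t(M,M';x,y,z)=\sum_{A\subseteq E}
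(x-1)^{cr_{M'}(A)}(y-1)^{nl_M(A)}z^{rcd_{M,M'}(A)}.
\]
For $M'=M$, this is \eqref{eq:rank}.

\begin{theorem}[Las Vergnas \cite{LV13}]\label{thm:main}
For every matroid perspective $M\rightarrow M'$ on $E$ and all integers
$p,q\geq 0$,
\[
\frac{\partial^{p+q}t}{\partial x^p\partial y^q}(M,M';x,y,z)
=p!\,q!\sum_{\substack{A\subseteq E\\ cr_{M'}(A)=p\\ nl_M(A)=q}}
x^{\iota_{M'}(A)}y^{\epsilon_M(A)}z^{rcd_{M,M'}(A)}.
\]
\end{theorem}

From now on, {\it active} means active in $M$, and {\it coactive} means
coactive in $M'$. The hypothesis \eqref{eq:perspective} enters only through
the following lemma.

\begin{lemma}\label{lem:step}
Let $A\subseteq E$ and $e\in E\setminus A$. If $e$ is active for $A$, adding
$e$ to $A$ changes neither $r_M$ nor $r_{M'}$. If $e$ is coactive for $A$, it
raises both by one.
\end{lemma}

\begin{proof}
Let $d$ and $d'$ be the increments of $r_M$ and $r_{M'}$. By
\eqref{eq:perspective}, we have $0\leq d'\leq d\leq 1$. If $e$ is active, it
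lies on a circuit of $M$ inside $A\cup\{e\}$, so $d=0$. If $e$ is coactive,
it lies on a cocircuit of $M'$ disjoint from $A$. The complement of this
cocircuit is a hyperplane containing $A$ but not $e$, so $d'=1$.
\end{proof}

In particular, no element is both active and coactive for the same set:
by (A1), we may assume that it lies outside this set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Taylor's formula, it suffices to prove the identity
\begin{equation}\label{eq:five}
t(M,M';x+u,y+v,z)=\sum_{A\subseteq E}
x^{\iota_{M'}(A)}u^{cr_{M'}(A)}y^{\epsilon_M(A)}v^{nl_M(A)}z^{rcd_{M,M'}(A)}
\end{equation}
and to compare the coefficients of $u^pv^q$. We compute with rational
functions in $x,u,y,v,z$. Put $X=x+u-1$, $Y=y+v-1$, and
\[
w(A)=X^{cr_{M'}(A)}Y^{nl_M(A)}z^{rcd_{M,M'}(A)},
\qquad
m_e(A)=
\begin{cases}
x & \text{if } e\in\Int_{M'}(A),\\
u/X & \text{if } e\in P_{M'}(A),\\
y & \text{if } e\in\Ext_M(A),\\
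v/Y & \text{if } e\in Q_M(A),\\
1 & \text{otherwise.}
\end{cases}
\]
For $0\leq k\leq n$, let
\[
F_k=\sum_{A\subseteq E}w(A)\prod_{f>k}m_f(A).
\]
By definition, $F_n$ is the left side of \eqref{eq:five}. By (A2), the powers
of $X$ and $Y$ cancel in each term of $F_0$, and $F_0$ is the right side of
\eqref{eq:five}. So it is enough to show that $F_{e-1}=F_e$ for each $e\in E$.

Fix $e$, and group the subsets of $E$ into pairs $A$, $A'=A\cup\{e\}$, where
$e\notin A$. By (A1), we have $m_f(A)=m_f(A')$ for all $f>e$. Hence a pair
contributes equally to $F_{e-1}$ and to $F_e$ as soon as
\begin{equation}\label{eq:pair}
w(A)\,m_e(A)+w(A')\,m_e(A')=w(A)+w(A').
\end{equation}
By (A1) again, $e$ is active, resp.\ coactive, for $A'$ exactly when it is so
for $A$. There are three cases.
\begin{itemize}
\item If $e$ is active, Lemma~\ref{lem:step} gives $w(A')=Yw(A)$. Divided by
$w(A)$, equation \eqref{eq:pair} reads $y+v=1+Y$.
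\item If $e$ is coactive, Lemma~\ref{lem:step} gives $w(A)=Xw(A')$. Divided by
$w(A')$, equation \eqref{eq:pair} reads $u+x=X+1$.
\item Otherwise $m_e(A)=m_e(A')=1$.
\end{itemize}
Thus \eqref{eq:pair} holds in every case.
\end{proof}

\noindent{\bf Example 2}

\smallskip
Let $M$ be the cycle matroid of the graph with an edge $1$ joining $a$ to $b$,
and two parallel edges $2$, $3$ joining $b$ to $c$. Identifying $a$ with $c$
gives a perspective $M\rightarrow M'$, where $M'$ is the matroid of Example~1.
We have $t=(x+y+1)z+y+1$.

The only circuit of $M$ is $23$, and the only cocircuit of $M'$ is $123$. So
$2$ is active when $3\in A$, and $1$ is coactive when $2,3\notin A$. No other
case occurs, and in particular $m_3=1$. Table~2 lists the terms of the sums
$F_k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l||c|c|c|c|c|c|c|c|}
\hline
A & \emptyset & 1 & 2 & 12 & 3 & 13 & 23 & 123\\ \hline\hline
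F_0:\ w\,m_1m_2 & uz & xz & z & 1 & yz & y & vz & v\\ \hline
F_1:\ w\,m_2 & Xz & z & z & 1 & yz & y & vz & v\\ \hline
F_2=F_3:\ w & Xz & z & z & 1 & z & 1 & Yz & Y\\ \hline
\end{array}
\]
\centerline{Table 2}

\medskip
The first step changes only the pair $(\emptyset,1)$, and the second only the
pairs $(3,23)$ and $(13,123)$. Each row adds up to $(x+u+y+v+1)z+y+v+1$.

\begin{remark}\label{rem:martingale}
Give the variables real values with $X,Y,z>0$, and draw $A$ at random with
probability proportional to $w(A)$. Equation \eqref{eq:pair} says that $m_e$
has mean $1$ conditionally on $A\setminus\{e\}$. When the elements are revealed
from $n$ down to $1$, the products $m_nm_{n-1}\cdots m_e$ therefore form a
martingale, and \eqref{eq:five} states that its final value has expectation
$1$.
\end{remark}

\section{Symmetries and Specializations}

The left side of \eqref{eq:five} is unchanged when $x$ is exchanged with $u$,
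or $y$ with $v$. Making these exchanges on the right side before comparing
coefficients, we get the alternate expansions which are derived in
\cite{LV13} from two involutions of $2^E$.

\begin{corollary}[\cite{LV13}]
Theorem~\ref{thm:main} remains true when $cr_{M'}$ and $\iota_{M'}$ are
interchanged, when $nl_M$ and $\epsilon_M$ are interchanged, and when both
interchanges are made. \qed
\end{corollary}

Putting $y=x$ and $v=u$ in \eqref{eq:five}, and taking the coefficient of
$u^p$, gives the derivatives along the diagonal.

\begin{corollary}[\cite{LV13}]
For every integer $p\geq 0$,
\[
\frac{d^p}{dx^p}\,t(M,M';x,x,z)
=p!\sum_{\substack{A\subseteq E\\ cr_{M'}(A)+nl_M(A)=p}}
x^{\iota_{M'}(A)+\epsilon_M(A)}z^{rcd_{M,M'}(A)}.
\]
\end{corollary}

Finally, the case $p=q=0$ of Theorem~\ref{thm:main} is the expansion on which
the proofs in \cite{LV13,Gi22} are based. For $M'=M$, it is \eqref{eq:bases}.

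\begin{corollary}[\cite{LV80,LV99}]
We have
\[
t(M,M';x,y,z)=
\sum_{\substack{A\text{ independent in }M\\ A\text{ spanning in }M'}}
x^{\iota_{M'}(A)}y^{\epsilon_M(A)}z^{rcd_{M,M'}(A)}.
\]
\end{corollary}

At the other extreme, $x=y=0$ in \eqref{eq:five} leaves only the sets with
$\iota_{M'}(A)=\epsilon_M(A)=0$. This is the expansion by compatible sets
studied by M.~Kochol \cite{Ko22} and L.~Pierson \cite{Pi22}.

\section*{Acknowledgements}

All the expansions above are known, and only the proof in Section~2 is offered
as new. Identity \eqref{eq:five}, its link with derivatives through Taylor's
formula, and fact (A2) appear in \cite{LV13}, whose notation we have followed.
Adding or removing an active element is the operation which generates the
intervals of Crapo \cite{Cr69} and Dawson \cite{Da81}. The three cases in the
verification of \eqref{eq:pair} are the counterparts of the loop, the isthmus
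and the ordinary element in a deletion/contraction proof such as that of
Gordon and Traldi \cite{GT90}. Removing factors of conditional mean $1$ one
after the other, as in Remark~\ref{rem:martingale}, is a standard device in
probability.

\end{document}
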